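\documentclass{article}
\usepackage[english]{babel}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{question*}{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tow}{\operatorname{tow}}

\title{On a biased game of Duffus, {\L}uczak and R\"odl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1998, Duffus, {\L}uczak and R\"odl asked whether Maker can claim an odd cycle, or more generally a subgraph that is not $k$-colourable, on every graph of large enough chromatic number, when Breaker makes $b$ moves for each of hers. For $b=1$ this follows from strategy stealing. For $b\ge2$, the known sufficient condition for general $n$-vertex graphs is a chromatic number of order $\log n$. We show that exceeding $18bk\cdot2^{\log^*n}$ is enough in the vertex game, and we give a similar bound for the edge game. Both follow from a biased version of the strategy stealing criterion: Maker wins the $(1:b)$ game on every $n$-vertex hypergraph of chromatic number greater than $18b\cdot 2^{\log^*n}$. This criterion is nearly sharp, as Breaker can win the $(1:2)$ game on hypergraphs of chromatic number at least $\log^*n-2$.
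\end{abstract}

\section{Introduction}

One of the oldest facts about positional games, going back to Hales and Jewett \cite{HJ}, is that the first player wins on any board whose winning sets cannot be properly $2$-coloured. Duffus, {\L}uczak and R\"odl \cite{DLR} asked what remains of this principle when the second player moves more often than the first. We begin by defining the games involved, and refer to \cite{BeckBook} for general background.

\begin{definition*}(Biased Maker--Breaker game)
Let $H$ be a hypergraph on a finite set $V$, with all edges of size at least $2$, and let $b\ge1$ be an integer. In the $(1:b)$ game on $H$, Maker and Breaker alternately claim free vertices until none are left, with Maker going first. She claims one vertex per turn, and he claims $b$ (or all that remain, if there are fewer). Maker wins if she claims every vertex of some edge, and otherwise Breaker wins.
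\end{definition*}

A set is \emph{independent} in $H$ if it contains no edge, and $\chi(H)$ is the least number of independent sets that cover $V$. A \emph{transversal} is a set that meets every edge, i.e.\ the complement of an independent set. Thus Breaker wins exactly when his final set is a transversal.

\begin{definition*}(Non-colourability games)
Let $G$ be a graph and let $k\ge2$. In the \emph{vertex game} the players claim vertices of $G$, and Maker wins if her vertices induce a subgraph that is not $k$-colourable. In the \emph{edge game} they claim edges of $G$, and Maker wins if her edges form a subgraph that is not $k$-colourable.
\end{definition*}

\begin{question*}[Duffus, {\L}uczak and R\"odl \cite{DLR}; see also \cite{AHK,Ferber}]
Given $b$ and $k$, does Maker win these $(1:b)$ games on every graph of sufficiently large chromatic number? In particular, can she claim an odd cycle in the $(1:2)$ vertex game?
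\end{question*}

For $b=1$ the answer is yes. If Breaker had a strategy that keeps Maker's set independent in $H$, then Maker could steal it and keep his set independent too, and the resulting play would be a proper $2$-colouring of $H$. Hence Maker wins whenever $\chi(H)\ge3$. For $b\ge2$ she cannot follow his strategy, and this argument gives nothing.

Alon, Hefetz and Krivelevich \cite{AHK} proved that Maker wins the edge game on an $n$-vertex graph if $\chi(G)\ge C(b,k)\log n$. A logarithmic bound for the vertex game follows from standard potential function arguments (see Remark~\ref{rem:log}). Ferber, Glebov, Krivelevich, Liu, Palmer, Valla and Vizer \cite{Ferber} removed the dependence on $n$ when $k=2$ and the minimum degree is linear in $n$. We know of no published bound below $\log n$ for general graphs.

We do not remove the dependence on $n$, so we do not answer the question as posed. We do, however, bring it below every fixed iterate of the logarithm, for all $b$ and $k$ and in both games. Put $\tow(0)=1$ and $\tow(t+1)=2^{\tow(t)}$, and let $\log^*n$ be the least $t$ with $\tow(t)\ge n$.

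\begin{theorem}\label{thm:graphs}
Let $b\ge1$ and $k\ge2$, and let $G$ be a graph on $n$ vertices.
\begin{enumerate}
\item[(a)] If $\chi(G)>18bk\cdot2^{\log^*n}$, then Maker wins the $(1:b)$ vertex game on $G$.
\item[(b)] If $\chi(G)>k^{36b\cdot2^{\log^*n}}$, then Maker wins the $(1:b)$ edge game on $G$.
\end{enumerate}
\end{theorem}

In particular, Maker claims an odd cycle in the $(1:2)$ vertex game as soon as $\chi(G)>72\cdot2^{\log^*n}$. The factor $bk$ in (a) is needed, since Maker gets only $k$ vertices of $K_{k(b+1)}$. We will deduce Theorem~\ref{thm:graphs} from a biased analogue of the strategy stealing criterion, valid for every Maker--Breaker game.

\begin{theorem}\label{thm:main}
If $H$ is a hypergraph on $n$ vertices with $\chi(H)>18b\cdot2^{\log^*n}$, then Maker wins the $(1:b)$ game on $H$.
\end{theorem}

In this generality the iterated logarithm cannot be avoided.

\begin{theorem}\label{thm:lower}
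For every $n\ge1$ there is a hypergraph $H$ on $n$ vertices with $\chi(H)\ge\log^*n-2$ on which Breaker wins the $(1:2)$ game.
\end{theorem}

We will prove Theorem~\ref{thm:lower} by nesting copies of the box game of Chv\'atal and Erd\H{o}s \cite{CE}. Its point is the rate. We do not claim as new the qualitative fact that a large chromatic number is insufficient for hypergraphs, which we believe goes back to \cite{DLR}.

Strategy stealing turns a win for Breaker into two disjoint transversals. To prove Theorem~\ref{thm:main}, we instead turn it into a small number of transversals with no common vertex. These are found with the help of the following notion of Talagrand \cite{Tal}.

\begin{definition*}(Spread set)
A random subset $S$ of a finite set $V$ is \emph{$\ep$-spread} if $\P(T\subseteq S)\le\ep^{|T|}$ for every $T\subseteq V$.
\end{definition*}

Two independent copies of an $\ep$-spread set have an $\ep^2$-spread intersection. Our main tool says that suitably dependent copies do exponentially better.

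\begin{theorem}\label{thm:spread}
Let $0<\ep<1$ and let $S$ be an $\ep$-spread random set. Then there is a coupling $(S',S'')$ of two copies of $S$ such that $S'\cap S''$ is $4\exp\bigl(-1/(32\sqrt\ep)\bigr)$-spread.
\end{theorem}

Results of this kind are known for the \emph{size} of the intersection: the fragmentation method of \cite{ALWZ,FKNP} places most of some member of a spread family inside a random set. For us it is essential that the intersection is itself spread, because this lets us apply the theorem again, gaining one exponential each time.

\section{Intersecting spread sets}

In this section we prove Theorem~\ref{thm:spread}. We will couple $S$ with a uniformly random point $X\in[0,1]^V$ so that $X_v$ is very likely to be small for $v\in S$. The two copies of $S$ will then be attached to $X$ and to its reflection in the centre of the cube.

We first need a rough comparison with a product measure. The following is a variant of the thinning theorem of Fang and Wang \cite{FW}, which rests on Li's solution of Talagrand's fractional convexity problem \cite{Li}. The method is theirs, and we include a proof for the parameters that we need.

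\begin{proposition}\label{prop:thin}
Let $0<p<1$ and let $S\subseteq V$ be $p^2$-spread. Form $S^-$ from $S$ by deleting each element independently with probability $p$, and let $W$ contain each element of $V$ independently with probability $p$. Then $\E F(S^-)\le\E F(W)$ for every increasing function $F:2^V\to\mathbb R$.
\end{proposition}

\begin{proof}
It suffices to show that $\P(S^-\in\cD)\ge a:=\P(W\in\cD)$ for every nonempty family $\cD$ that is closed under taking subsets. For $B\subseteq V$, let $y(B)$ be the vector equal to $1$ on $B$ and to $-p/(1-p)$ elsewhere. There is a multilinear polynomial $P(y)=\sum_{T\subseteq V}c_T\prod_{v\in T}y_v$ such that $P(y(B))=1/a$ for $B\in\cD$ and $P(y(B))=0$ for $B\notin\cD$. The coordinates of $y(W)$ are independent, with mean $0$ and variance $p/(1-p)$. Hence
\[c_\emptyset=1\qquad\text{and}\qquad\sum_Tc_T^2\Bigl(\frac p{1-p}\Bigr)^{|T|}=\frac1a.\]
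If $B\notin\cD$, then $P$ vanishes at $y(B')$ for all $B'\supseteq B$. By multilinearity, it therefore vanishes at every real vector that equals $1$ on $B$.

Let $Y$ be the random vector equal to $1$ on $S^-$, to $-(1-p)/p$ on $S\setminus S^-$, and to $0$ outside $S$. By the above, $P(Y)=0$ unless $S^-\in\cD$. Given $S$, the coordinates of $Y$ in $S$ are independent, with mean $0$ and variance $(1-p)/p$. Thus $\E P(Y)=1$ and
\[\E P(Y)^2=\sum_Tc_T^2\Bigl(\frac{1-p}p\Bigr)^{|T|}\P(T\subseteq S)\le\sum_Tc_T^2\bigl(p(1-p)\bigr)^{|T|}\le\frac1a.\]
The Cauchy--Schwarz inequality now gives $1\le\P(S^-\in\cD)/a$.
\end{proof}

Proposition~\ref{prop:thin} loses each element of $S$ with probability $p$, and we need this loss to be exponentially small in $1/p$. The gain will come from log-concavity. As in the work of Bobkov and Nazarov \cite{BN}, the joint upper tails of a log-concave vector with nonnegative coordinates are controlled by its marginal densities at zero. We use a fixed point argument to make all of these densities large at once.

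\begin{proposition}\label{prop:coupling}
Let $0<p<1$ and let $S\subseteq V$ be $p^2$-spread. Then $S$ can be coupled with a uniformly random $X\in[0,1]^V$ so that, for every possible value $A$ of $S$ and every $U\subseteq A$,
\[\P\bigl(X_v\ge1/2\text{ for all }v\in U\ \big|\ S=A\bigr)\le e^{-|U|/(16p)}.\]
\end{proposition}

\begin{proof}
Let $\cS$ be the family of sets $A$ with $\nu_A:=\P(S=A)>0$, and put $\gamma=1/(8p)$. We define one coupling for each choice of weights $\lambda_{A,v}\ge0$, where $v\in A\in\cS$. (These are the couplings of entropically regularized optimal transport.) Set $\lambda_{A,v}=0$ for $v\notin A$, and write $\lambda_A=(\lambda_{A,v})_{v\in V}$. For $\alpha\in\mathbb R^{\cS}$ and $x\in[0,1]^V$, let
\[L(x)=\ln\sum_{A\in\cS}\exp(\alpha_A-\lambda_A\cdot x),\qquad\pi_A(x)=\exp\bigl(\alpha_A-\lambda_A\cdot x-L(x)\bigr).\]
Note that $\sum_A\pi_A(x)=1$, and that $L$ is convex and is non-increasing in each coordinate of $x$.

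We choose $\alpha$ to minimize $\int L(x)\,dx$ on the hyperplane $\sum_A\nu_A\alpha_A=0$. On this hyperplane the integral is a strictly convex function of $\alpha$, and it is at least $\max_A\alpha_A-\max_A\|\lambda_A\|_1$. So the minimizer exists, is unique, and depends continuously on $\lambda$. At the minimizer, the gradient $(\int\pi_A)_{A\in\cS}$ is proportional to $(\nu_A)_{A\in\cS}$. Both vectors have sum $1$, so $\int\pi_A=\nu_A$ for all $A$. We therefore obtain a coupling by sampling $X$ uniformly and then setting $S=A$ with probability $\pi_A(X)$.

Given $S=A$, the point $X$ has the log-concave density $\pi_A/\nu_A$. For $v\in A$, let $h_{A,v}$ be the conditional density of $X_v$ at $0$, i.e.\ the integral of $\pi_A/\nu_A$ over the face $x_v=0$ of the cube. This is a continuous function of $\lambda$.

\begin{claim*}
If $h_{A,v}\le\gamma$ whenever $\lambda_{A,v}>0$, then $\E\|\lambda_S\|_1\le(\ln|\cS|)/(2p)$.
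\end{claim*}

\begin{proof}
We bound $\E[\lambda_S\cdot X]$ from both sides. For the lower bound, fix $v\in V$ and $\theta>0$. Let $\sigma(x)$ be the sum of $\pi_A(x)$ over all $A$ with $\lambda_{A,v}\ge\theta$. Since
\[\frac{\partial\pi_A}{\partial x_v}=-\pi_A\Bigl(\lambda_{A,v}-\sum_{B\in\cS}\pi_B\lambda_{B,v}\Bigr),\]
the quantity $-\partial\sigma/\partial x_v$ is the covariance of $\lambda_{A,v}$ and $\mathbf 1\{\lambda_{A,v}\ge\theta\}$ when $A$ has law $\pi(x)$. This is nonnegative, as the second variable is a non-decreasing function of the first. Hence the integral $g(t)$ of $\sigma$ over the slice $x_v=t$ is non-increasing in $t$. Writing $m=\P(\lambda_{S,v}\ge\theta)=\int_0^1g(t)\,dt$, we get
\[g(t)\le g(0)=\sum_{A:\,\lambda_{A,v}\ge\theta}\nu_Ah_{A,v}\le\gamma m.\]
Among functions on $[0,\infty)$ with values in $[0,\gamma m]$ and integral $m$, the first moment is smallest for $\gamma m\mathbf 1_{[0,1/\gamma]}$. Thus
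\[\E\bigl[X_v\mathbf 1\{\lambda_{S,v}\ge\theta\}\bigr]=\int_0^1tg(t)\,dt\ge\frac m{2\gamma}=4p\,\P(\lambda_{S,v}\ge\theta).\]
Integrating over $\theta$ and summing over $v$ gives
\begin{equation}\label{eq:lower}
\E[\lambda_S\cdot X]\ge4p\,\E\|\lambda_S\|_1.
\end{equation}

For the upper bound, let $z(B)$ be the vector equal to $p$ on $B$ and to $1$ elsewhere, and let $W=\{v:X_v\le p\}$. Then $X\le z(W)$ coordinatewise, and $B\mapsto L(z(B))$ is increasing. By Proposition~\ref{prop:thin} and the definition of $L$,
\[\E L(X)\ge\E L(z(W))\ge\E L(z(S^-))\ge\E\bigl[\alpha_S-\lambda_S\cdot z(S^-)\bigr]\ge\E\alpha_S-2p\,\E\|\lambda_S\|_1,\]
where the last step uses that, given $S$, each coordinate of $z(S^-)$ in $S$ has mean $(1-p)p+p\le2p$. On the other hand,
\[\lambda_S\cdot X=\alpha_S-L(X)-\ln\pi_S(X).\]
Given $X$, the mean of $-\ln\pi_S(X)$ is the entropy of a distribution on $\cS$, which is at most $\ln|\cS|$. Therefore
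\begin{equation}\label{eq:upper}
\E[\lambda_S\cdot X]\le2p\,\E\|\lambda_S\|_1+\ln|\cS|,
\end{equation}
and the claim follows from \eqref{eq:lower} and \eqref{eq:upper}.
\end{proof}

Now fix $M>(\ln|\cS|)/(2p\min_A\nu_A)$. Consider the map that sends a vector of weights $\lambda$, with entries in $[0,M]$, to the vector with entries
\[\min\bigl\{M,\ \max\{0,\ \lambda_{A,v}+\gamma-h_{A,v}\}\bigr\},\qquad v\in A\in\cS.\]
It is continuous, so by Brouwer's theorem it has a fixed point $\lambda$. At this point, $\lambda_{A,v}>0$ implies $h_{A,v}\le\gamma$, and $\lambda_{A,v}<M$ implies $h_{A,v}\ge\gamma$. The first implication lets us apply the claim, which shows that every $\lambda_{A,v}$ is less than $M$. The second then gives $h_{A,v}\ge\gamma$ for all $v\in A\in\cS$.

We use the coupling given by this $\lambda$. Fix $U\subseteq A\in\cS$, and for $0\le t<1$ let
\[R(t)=\P\bigl(X_v\ge t\text{ for all }v\in U\ \big|\ S=A\bigr).\]
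Pr\'ekopa's theorem \cite{Prekopa} states that integrating out some variables of a log-concave function leaves a log-concave function. Applied to $\pi_A(x)\mathbf 1\{x_v\ge t\text{ for all }v\in U\}$, it shows that $\ln R$ is concave. Since $\pi_A$ is smooth on the cube, inclusion--exclusion gives $R(t)=1-t\sum_{v\in U}h_{A,v}+O(t^2)$ as $t\to0$. A concave function lies below its tangent at $0$, so $\ln R(t)\le-\gamma|U|t$. Taking $t=1/2$ proves the result.
\end{proof}

We can now attach two copies of $S$ to opposite points of the cube.

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Apply Proposition~\ref{prop:coupling} with $p=\sqrt\ep$. Sample $X$ uniformly, let $\overline X_v=1-X_v$, and then sample $S'$ and $S''$ so that $(S',X)$ and $(S'',\overline X)$ both have the joint law given by the proposition.

Let $T\subseteq V$ be nonempty, and suppose that $T\subseteq S'\cap S''$. For every $v$, one of $X_v$ and $\overline X_v$ is at least $1/2$. So there is a set $U\subseteq T$ with $|U|\ge|T|/2$ such that either $U\subseteq S'$ and $X\ge1/2$ on $U$, or $U\subseteq S''$ and $\overline X\ge1/2$ on $U$. A union bound gives
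\[\P(T\subseteq S'\cap S'')\le2\cdot2^{|T|}e^{-|T|/(32p)}\le\bigl(4e^{-1/(32p)}\bigr)^{|T|}.\qedhere\]
\end{proof}

\section{A win for Maker}

In this section we prove Theorems~\ref{thm:graphs} and~\ref{thm:main}. The link between the game and spread sets is a weighted form of Beck's biased Erd\H{o}s--Selfridge criterion \cite{Beck82}, combined with linear programming duality as in \cite{Tal}.

\begin{proposition}\label{prop:game}
If Breaker wins the $(1:b)$ game on $H$, then there is a $2^{-1/b}$-spread random transversal of $H$.
\end{proposition}

\begin{proof}
Put $q=2^{-1/b}$. Consider the problem of maximizing $\sum_A\nu_A$ over nonnegative weights on the transversals $A$ of $H$, subject to $\sum_{A\supseteq T}\nu_A\le q^{|T|}$ for all $T\subseteq V$. The constraint $T=\emptyset$ shows that the optimum is at most $1$, and if it equals $1$ we are done. Otherwise, duality gives weights $w_T\ge0$ such that
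\[\sum_{T\subseteq V}w_Tq^{|T|}<1,\qquad\text{and}\qquad\sum_{T\subseteq A}w_T\ge1\ \text{ for every transversal }A.\]
We show that Maker then wins, which is a contradiction.

When Maker owns the set $M$ and Breaker owns the set $B$, define
\[\Phi=\sum_{T:\,T\cap M=\emptyset}w_Tq^{|T\setminus B|}.\]
For a free vertex $v$, let $\phi(v)$ be the part of this sum coming from sets that contain $v$. Maker always claims a free vertex with the largest value of $\phi$, say $m$. This lowers $\Phi$ by $m$ and does not raise any $\phi(v)$. When Breaker claims a vertex $v$, he raises $\Phi$ by $(q^{-1}-1)\phi(v)$ and multiplies every other value of $\phi$ by at most $q^{-1}$. His whole turn therefore raises $\Phi$ by at most
\[m(q^{-1}-1)\bigl(1+q^{-1}+\dots+q^{-(b-1)}\bigr)=m(q^{-b}-1)=m.\]
Since $\Phi<1$ at the start, at the end of the game we have $\sum_{T\subseteq B}w_T=\Phi<1$. Thus $B$ is not a transversal, and Maker has won.
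\end{proof}

\begin{remark}\label{rem:log}
The intersection of $\lfloor b\log_2n\rfloor+1$ independent copies of this transversal has expected size less than $1$, so it is sometimes empty. Hence Maker wins if $\chi(H)>b\log_2n+1$, which is the logarithmic bound mentioned in the introduction.
\end{remark}

To do better, we replace the independent copies by the coupled ones from Theorem~\ref{thm:spread}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that Breaker wins the $(1:b)$ game on $H$, and put $\ep_t=(2^9\tow(t))^{-2}$. We show by induction on $t\ge0$ that there is an $\ep_t$-spread random set $S_t$, every value of which is an intersection of at most $18b\cdot2^t$ transversals.

For $S_0$ we take the intersection of $18b$ independent copies of the transversal from Proposition~\ref{prop:game}, which is $2^{-18}$-spread. Given $S_t$, let $S_{t+1}$ be the intersection of two copies of $S_t$ coupled as in Theorem~\ref{thm:spread}. Writing $y=\tow(t)\ge1$, this set is $4e^{-16y}$-spread. Since $e^{16}>2^{22}$,
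\[4e^{-16y}\le2^{2-22y}\le2^{-18-2y}=\ep_{t+1},\]
which completes the induction.

For $t=\log^*n$ we have $\E|S_t|\le n\ep_t<1$, so $S_t$ is empty with positive probability. Hence there are at most $18b\cdot2^{\log^*n}$ transversals with no common vertex. Their complements are independent sets that cover $V$, so $\chi(H)\le18b\cdot2^{\log^*n}$.
\end{proof}

The result for graphs follows by choosing $H$ appropriately.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Suppose that Breaker wins the vertex game. This is the game on the hypergraph with vertex set $V(G)$ whose edges are the sets inducing a subgraph that is not $k$-colourable. By Theorem~\ref{thm:main}, $V(G)$ is covered by at most $18b\cdot2^{\log^*n}$ sets that induce $k$-colourable subgraphs. Giving each set its own $k$ colours shows that $\chi(G)\le18bk\cdot2^{\log^*n}$, which proves (a).

The edge game is played on a hypergraph with vertex set $E(G)$. As $|E(G)|\le2^n$, we have $\log^*|E(G)|\le\log^*n+1$. If Breaker wins, then Theorem~\ref{thm:main} shows that $G$ is a union of $r\le36b\cdot2^{\log^*n}$ spanning subgraphs that are $k$-colourable. The product of their colourings is a proper colouring of $G$ with $k^r$ colours, which proves (b).
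\end{proof}

\section{A win for Breaker}

In this section we prove Theorem~\ref{thm:lower}. We define rooted trees $T_0,T_1,\ldots$, and write $n_r$ for the number of leaves of $T_r$. The tree $T_0$ is a single leaf. The root of $T_r$ has $2^{n_{r-1}}+2$ children, each of which is the root of a copy of $T_{r-1}$. We regard a leaf as lying below itself.

Let $H_r$ be the following hypergraph on the leaves of $T_r$. For each non-leaf node $u$, every set formed by choosing one leaf below each child of $u$ is an edge. Thus a set of leaves is independent if and only if every non-leaf node has a child with no element of the set below it.

\begin{proposition}\label{prop:tree}
We have $\chi(H_r)\ge r+1$, and Breaker wins the $(1:2)$ game on $H_r$.
\end{proposition}

\begin{proof}
Let $I_1,\ldots,I_r$ be independent sets, and let $u_0$ be the root. For $i=1,\ldots,r$, choose a child $u_i$ of $u_{i-1}$ with no element of $I_i$ below it. Then $u_r$ is a leaf that lies in none of the sets, so $\chi(H_r)\ge r+1$.

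Call a node \emph{touched} if Maker owns a leaf below it. Breaker must leave every non-leaf node with an untouched child. He answers Maker's first move arbitrarily. For each later move of hers, let $u$ be the lowest node above her new leaf that was already touched, and call his reply a \emph{turn at $u$}. Observe that he gets a turn at $u$ precisely when Maker touches a new child of $u$ other than the first. In particular, she touches exactly one new child of $u$ between consecutive turns at $u$.

Fix a non-leaf node $u$, and let $s$ be the number of leaves below each of its children. Breaker divides his turns at $u$ into phases $j=1,\ldots,s$, where phase $j$ lasts $2^{s-j}$ turns. He maintains the following invariant: at the first turn of phase $j$, there are $2^{s-j+1}$ untouched children of $u$, below each of which he owns at least $j-1$ leaves. This holds for $j=1$, since $u$ has $2^s+2$ children and two of them are touched at his first turn.

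In phase $j$ he splits these children into $2^{s-j}$ pairs and spends one turn on each pair. On that turn he ensures that he owns at least $j$ leaves below each member of the pair that is still untouched, which takes at most two moves. Any spare moves are arbitrary. By the first turn of the next phase, Maker has touched only $2^{s-j}$ more children of $u$, so the invariant is preserved.

If Maker were to touch every child of $u$, then Breaker would get $2^s+1$ turns at $u$, and so he would complete all the phases. But after phase $s$ he owns every leaf below two children of $u$, and Maker can never touch these. Hence $u$ ends with an untouched child.
\end{proof}

It remains to estimate the size of the board.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $4s(2^s+2)\le2^{4s}$ for all integers $s\ge1$, we have $4n_r\le2^{4n_{r-1}}$. As $4n_0=\tow(2)$, this gives $4n_r\le\tow(r+2)$. We may assume that $\log^*n\ge3$, as otherwise an edgeless hypergraph will do. For $r=\log^*n-3$ we then have $n_r\le\tow(\log^*n-1)<n$. Add $n-n_r$ isolated vertices to $H_r$, and let Breaker answer moves on them arbitrarily. The result follows from Proposition~\ref{prop:tree}.
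\end{proof}

\section{Concluding remarks}

Let $g_b(n)$ be the largest chromatic number of an $n$-vertex hypergraph on which Breaker wins the $(1:b)$ game. Strategy stealing gives $g_1(n)\le2$. Extra moves never hurt Breaker, so for every $b\ge2$ our results give
\[\log^*n-2\le g_b(n)\le18b\cdot2^{\log^*n}.\]
The gap arises because our upper bound doubles the number of transversals for each exponential gained, whereas in $H_r$ one additional transversal is enough. We expect the lower bound to have the right order.

\begin{conjecture}
For every fixed $b\ge2$ we have $g_b(n)=\Theta(\log^*n)$.
\end{conjecture}

Our proof of Theorem~\ref{thm:graphs} uses nothing about graphs except that a union of a few $k$-colourable subgraphs has small chromatic number. Theorem~\ref{thm:lower} shows that no argument which applies to all hypergraphs can remove the dependence on $n$. A positive answer to the question of Duffus, {\L}uczak and R\"odl would therefore have to exploit the particular structure of the winning sets. The case $k=2$ seems the most promising, since a connected bipartite graph has only one bipartition.

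\begin{thebibliography}{99}

\bibitem{AHK}
N.~Alon, D.~Hefetz, and M.~Krivelevich.
\newblock Playing to retain the advantage.
\newblock {\em Combinatorics, Probability and Computing}, 19(4):481--491, 2010.

\bibitem{ALWZ}
R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang.
\newblock Improved bounds for the sunflower lemma.
\newblock {\em Annals of Mathematics}, 194(3):795--815, 2021.

\bibitem{Beck82}
J.~Beck.
\newblock Remarks on positional games. I.
\newblock {\em Acta Mathematica Academiae Scientiarum Hungaricae}, 40:65--71, 1982.

\bibitem{BeckBook}
J.~Beck.
\newblock {\em Combinatorial Games: Tic-Tac-Toe Theory}.
\newblock Cambridge University Press, 2008.

\bibitem{BN}
S.~G. Bobkov and F.~L. Nazarov.
\newblock On convex bodies and log-concave probability measures with unconditional basis.
\newblock In {\em Geometric Aspects of Functional Analysis}, Lecture Notes in Mathematics 1807, pages 53--69. Springer, 2003.

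\bibitem{CE}
V.~Chv\'atal and P.~Erd\H{o}s.
\newblock Biased positional games.
\newblock {\em Annals of Discrete Mathematics}, 2:221--229, 1978.

\bibitem{DLR}
D.~Duffus, T.~{\L}uczak, and V.~R\"odl.
\newblock Biased positional games on hypergraphs.
\newblock {\em Studia Scientiarum Mathematicarum Hungarica}, 34:141--149, 1998.

\bibitem{FW}
X.~Fang and T.~Wang.
\newblock A note on a result of Chen Li: the thinning problem via the kernel method.
\newblock arXiv:2609.18458, 2026.

\bibitem{Ferber}
A.~Ferber, R.~Glebov, M.~Krivelevich, H.~Liu, C.~Palmer, T.~Valla, and M.~Vizer.
\newblock The biased odd cycle game.
\newblock {\em Electronic Journal of Combinatorics}, 20(2):P9, 2013.

\bibitem{FKNP}
K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park.
\newblock Thresholds versus fractional expectation-thresholds.
\newblock {\em Annals of Mathematics}, 194(2):475--495, 2021.

\bibitem{HJ}
A.~W. Hales and R.~I. Jewett.
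\newblock Regularity and positional games.
\newblock {\em Transactions of the American Mathematical Society}, 106:222--229, 1963.

\bibitem{Li}
C.~Li.
\newblock On $p$-spread measures.
\newblock arXiv:2609.08967, 2026.

\bibitem{Prekopa}
A.~Pr\'ekopa.
\newblock On logarithmic concave measures and functions.
\newblock {\em Acta Scientiarum Mathematicarum (Szeged)}, 34:335--343, 1973.

\bibitem{Tal}
M.~Talagrand.
\newblock Are many small sets explicitly small?
\newblock In {\em Proceedings of the 42nd ACM Symposium on Theory of Computing}, pages 13--36, 2010.

\end{thebibliography}

\end{document}
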